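\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pfbox}{\hfill$\square$}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Optimal Kochen-Specker inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larsson's inequality $M\delta+N\epsilon\geq1$ relates the rate $\delta$ at
which hidden results change with the context to the rate $\epsilon$ at which
they break the quantum rule. It weakens as the Kochen-Specker set grows. Here,
asymptotically optimal inequalities are derived in two settings. For orthonormal
$d$-tuples, explicit finite sets give $1+d\delta\geq2e^{-\zeta}-o(1)$, where
$\zeta$ is the mean absolute error in the sum. For general contexts of two-valued
observables, the optimal inequality is $2\delta+\epsilon\geq1-o(1)$. A refinement
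of the latter raises the bound on independent errors from 1.42\% to
$(3-\sqrt5)/4\approx19.1\%$, and no test can tolerate more.
\end{abstract}

A hidden-variable model assigns a result to every measurement that could be made
on a quantum system. Kochen and Specker (KS) \cite{KS} showed that these results
cannot both be independent of the context and obey the algebraic relations
between commuting observables. A real device meets neither demand exactly, so one
needs to know by how much they must fail. Larsson \cite{Larsson} gave a bound of
this kind, as did Simon, Brukner and Zeilinger \cite{SBZ} for strictly
non-contextual models. The subject of this paper is the strongest such bound that
any choice of measurements can give.

Let us first fix the terms. A \emph{context} is a set of commuting two-valued
observables, and a \emph{test} is a finite family of contexts. A string of
results is \emph{allowed} if it lies in the joint spectrum of its context. In
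the usual KS setting a context consists of the projectors onto an orthonormal
$d$-tuple of vectors. The allowed strings are then those whose sum $S$ is 1 (for
spin-1 triads, interchange the labels 0 and 1). A model consists of random
variables $X_v(C,\lambda)$ on a probability space $(\Lambda,P)$, one for each
context $C$ and each observable $v\in C$. Results may be missing. Three bounds on
a model will be used.
\begin{enumerate}
\item \emph{Context error.} Whenever $v$ belongs to two distinct contexts, its
two results are present and equal with probability at least $1-\delta$.
\item \emph{Rule error.} In each context, the results form an allowed string
with probability at least $1-\epsilon$.
\item \emph{Size of the rule error.} In each context, the least number of
registered results that must be changed to fit an allowed string has mean at most
$\zeta$. For contexts of $k$ observables we write $\eta=\zeta/k$.
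\end{enumerate}
For $d$-tuples a missing result will be recorded as 0, which cannot increase
$\delta$ or $\epsilon$. Then (iii) says that $|S-1|$ has mean at most $\zeta$.
Both $\epsilon$ and $\zeta$ can be read off the data, while $\delta$ is a
property of the model.

\emph{Theorem 1: (Larsson \cite{Larsson})} For a KS set of $N$ tuples with $M$
interconnections, (i) and (ii) imply $M\delta+N\epsilon\geq1$.

If each result is flipped independently at the rate $r$, one expects
$\delta=2r(1-r)$. With this value, the 18-vector set of \cite{CEG} gives a
contradiction for $r<1.42\%$, the best figure in \cite{Larsson}.

Theorem~1 favours small sets, such as the seven-context set of \cite{Lisonek}.
Later work has added terms for context dependence to general non-contextuality
inequalities \cite{Winter,KDL,Vallee}; see \cite{Review} for a review. Large sets
of Pauli observables are known to be much more robust in two extreme cases. At
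$\delta=0$, the tolerated $\epsilon$ for commuting triples has been raised in
steps \cite{Cabello,TLC}, and is now known to tend to $1/2$ \cite{Robert}. At
$\epsilon=0$, Bankston \cite{Bankston} proved that maximal commuting sets force
$\delta\geq1/2-o(1)$. Below, both kinds of error are present, and the optimal
trade-off is determined first for tuples of vectors and then for general
contexts. Two moment estimates are needed.

Take $n\geq4$ qubits, and put
\begin{equation}
d=2^n,\qquad \gamma=(9/d)^{1/4}.
\end{equation}
Label the Hermitian Pauli operators $\hat\sigma_v$ by the vectors of the
symplectic space $V=\mathbb F_2^{2n}$, with $\hat\sigma_0=\mathbb I$. Write
$u\perp v$ when $\hat\sigma_u$ and $\hat\sigma_v$ commute. The maximal commuting
sets are the Lagrangian subspaces $L\subset V$, which have $d$ elements. Each $L$
has a joint eigenbasis $B_L$. For $\psi\in B_L$ and $v\in L$, let $\psi(v)=\pm1$
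be the eigenvalue of $\hat\sigma_v$. The $d$ strings $\psi(\cdot)$ are obtained
from any one of them by multiplying with the $d$ characters of $L$. They are
therefore mutually orthogonal, and a product of an odd number of them is again one
of them.

The Lagrangians containing an isotropic subspace $W$ correspond to the
Lagrangians of $W^\perp/W$. The symbols $\Pr$ and $\Ex$ will refer to random
choices of subspaces and observables, never to $\lambda$. These choices are
uniform unless otherwise stated.

\emph{Lemma 2:} Consider a symplectic space over $\mathbb F_2$ whose Lagrangians
have $D\geq2$ elements.

(a) For any real function $h$ on the space with $h(0)=0$,
\begin{equation}
\Ex\Big(\sum_{u\in L}h(u)\Big)^2\leq
\frac{(\sum h)^2+2D\sum h^2}{(D+1)(D+2)}.
\end{equation}

(b) For any real function $F$ of $L$, the variance of $f(u)=\Ex[F\mid u\in L]$
over $u\neq0$ is at most $(2/D)\,\Ex F^2$.

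\emph{Proof:} By symmetry, $L$ contains a given $u\neq0$ with probability
$1/(D+1)$. Passing to $u^\perp/\langle u\rangle$ shows that it contains a given
pair of distinct non-zero vectors $u\perp u'$ with probability
$2/((D+1)(D+2))$. Let $\omega(u,u')$ be $1$ if $u\perp u'$ and $-1$ otherwise.
The symmetric matrix $\omega$ satisfies $\omega^2=D^2\mathbb I$, so its norm is
$D$. Summing over ordered pairs,
\[
2\sum_{u\neq u',\,u\perp u'}h(u)h(u')
=\Big(\sum h\Big)^2+h^T\omega h-2\sum h^2
\leq\Big(\sum h\Big)^2+(D-2)\sum h^2 .
\]
Adding the diagonal terms gives (a).

For (b), take $h=f-\Ex f$ on the non-zero vectors. Then $\sum h=0$ and
$\sum h^2=(D^2-1)\Ex h^2$. Also,
$\Ex h^2=\Ex\big[F\sum_{u\in L}h(u)\big]/(D-1)$. The Cauchy-Schwarz inequality
and (a) give $\Ex h^2\leq2D\,\Ex F^2/((D-1)(D+2))\leq(2/D)\Ex F^2$. \pfbox

The next lemma says that no fixed assignment of values resembles any allowed
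string in a typical $L$. The full fourth moment of stabilizer states was found in
\cite{ZKGG}, but the estimate needed here has a short direct proof.

\emph{Lemma 3:} Let $g:V\to[-1,1]$ with $g(0)=0$. For $\psi\in B_L$ put
$a(\psi)=(d-1)^{-1}\sum_{v\in L}g(v)\psi(v)$. Then
\begin{equation}
\Ex\sum_{\psi\in B_L}a(\psi)^4\leq\gamma^4,
\qquad\text{and hence}\qquad
\Ex\max_{\psi\in B_L}|a(\psi)|\leq\gamma .
\end{equation}

\emph{Proof:} Let $G=\sum_{u\in V}g(u)\hat\sigma_u$ and
$G_L=\sum_{u\in L}g(u)\hat\sigma_u$. The eigenvalues of $G_L$ are the numbers
$(d-1)a(\psi)$. For $u\perp w$, define the real number $h_w(u)$ by
\[
g(u)g(u+w)\,\hat\sigma_u\hat\sigma_{u+w}=h_w(u)\,\hat\sigma_w .
\]
Then $|h_w|\leq1$, $h_w(0)=0$ and $h_w(u+w)=h_w(u)$. Anticommuting pairs cancel
in $G^2$, so the coefficients of $\hat\sigma_w$ in $G^2$ and, for $w\in L$, in
$G_L^2$ are
\[
b(w)=\sum_{u\perp w}h_w(u),\qquad b_L(w)=\sum_{u\in L}h_w(u).
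\]
Now $d\sum_wb(w)^2=\tr G^4\leq(\tr G^2)^2=d^2b(0)^2$ and $b(0)\leq d^2-1$. It
follows that
\[
\sum_{w\neq0}b(w)^2\leq(d-1)(d^2-1)^2\leq(d^2-1)d^3 .
\]
For $w\neq0$, regard $h_w$ as a function on $w^\perp/\langle w\rangle$. There its
sum is $b(w)/2$ and its sum of squares is at most $d^2/4$. Lemma~2(a) with
$D=d/2$ gives
\[
\Ex\big[b_L(w)^2\mid w\in L\big]\leq\frac{4\,(b(w)^2+d^3)}{(d+2)(d+4)} .
\]
Since $\Pr(w\in L)=1/(d+1)$ and $b_L(0)\leq d-1$, we obtain
\[
\Ex\tr G_L^4=d\,\Ex\sum_{w\in L}b_L(w)^2
\leq d(d-1)\Big(d-1+\frac{8d^3}{(d+2)(d+4)}\Big).
\]
For $d\geq6$ the last fraction is at most $8d-26$. Thus
$\Ex\tr G_L^4\leq9d(d-1)(d-3)\leq9(d-1)^4/d$. \pfbox

We can now construct the KS sets. Fix $j$ with $1\leq j<n$, and put $q=2^j$.
Choose an isotropic subspace $W$ of dimension $j$. Its operators split the Hilbert
space into $q$ joint eigenspaces, which will be called cells. For each cell,
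\emph{independently}, choose a Lagrangian $L\supset W$ and keep the $d/q$ vectors
of $B_L$ that lie in the cell. Together these vectors form a random orthonormal
$d$-tuple $B$. Let $E(n,j)$ be the finite set of all tuples that arise. For $j=1$
this way of mixing bases is familiar from \cite{Peres,KP}.

\emph{Lemma 4:} Let $A$ be any set of vectors, and let $t=\Ex|A\cap B|$. Then
\begin{equation}
\Pr(A\cap B=\emptyset)\geq e^{-t}-\xi,\qquad
\xi=\frac1q+q\gamma(\ln q)^{3/4}+2\Big(\frac{q^3\ln q}{d}\Big)^{1/2}.
\end{equation}
For $j=\lfloor n/8\rfloor$ we have $\xi=O(n2^{-n/8})$.

\emph{Proof:} We may assume that $t\leq\ln q$, since otherwise $e^{-t}<\xi$. Note
that $t=\Ex|A\cap B_L|$. For $v\in L$ define
\[
F_L(v)=\sum_{\psi\in A\cap B_L}\psi(v),\qquad
f(W,v)=\Ex[F_L(v)\mid L\supset W]\quad(v\in W).
\]
Put $T=f(W,0)$, so that $\Ex T=t$. A cell $c$ on which $\hat\sigma_v$ has the
eigenvalue $c(v)$ has the projector $q^{-1}\sum_{v\in W}c(v)\hat\sigma_v$. Given
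$W$, the mean number of vectors of $A\cap B$ in this cell is therefore
$t_c=q^{-1}\sum_{v\in W}c(v)f(W,v)$. The cells are filled independently, so with
$x_+=\max(x,0)$,
\[
\Pr(A\cap B=\emptyset\mid W)\geq\prod_c(1-t_c)_+
\geq(1-T/q)_+^q-\sum_c|t_c-T/q| .
\]
The last sum is at most $\sum_{v\in W\setminus\{0\}}|f(W,v)|$. Average over $W$,
and use convexity and the elementary bound $(1-t/q)^q\geq e^{-t}(1-t^2/q)$. This
gives
\begin{equation}
\Pr(A\cap B=\emptyset)\geq e^{-t}-1/q-q\,\Ex|f(W,v)|,
\label{eq:void}
\end{equation}
where $v$ is uniform in $W\setminus\{0\}$.

We compare $f(W,v)$ with $f(v)=\Ex[F_L(v)\mid v\in L]$. Lemma~3 with
$g=\operatorname{sgn}f$ on $V\setminus\{0\}$, followed by H\"older's inequality,
gives
\[
\Ex|f(v)|=\Ex\sum_{\psi\in A\cap B_L}a(\psi)\leq t^{3/4}\gamma .
\]
Next, take a random chain
$\langle v\rangle=W_1\subset\dots\subset W_j=W\subset L$ with $\dim W_i=i$. The
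conditional means of $F_L(v)$ given $W_1,\dots,W_i$ form a martingale that runs
from $f(v)$ to $f(W,v)$. By Lemma~2(b) in $W_i^\perp/W_i$, its $i$th increment
has mean square at most $(2^{i+1}/d)\,\Ex F_L(v)^2$. Orthogonality of the strings
gives $\sum_{v\in L}F_L(v)^2=d|A\cap B_L|$, so $\Ex F_L(v)^2\leq2t$. Adding the
increments,
\[
\Ex\big(f(W,v)-f(v)\big)^2\leq4qt/d .
\]
Thus $\Ex|f(W,v)|\leq t^{3/4}\gamma+2\sqrt{qt/d}$, and the claim follows from
(\ref{eq:void}). \pfbox

\emph{Theorem 5: (Kochen-Specker inequality for vectors)}

(a) On $E(n,j)$, the bounds (i) and (iii) imply
\begin{equation}
1+d\delta\geq2e^{-\zeta}-4\xi .
\label{eq:vectors}
\end{equation}

(b) On $E(n,1)$, the bounds (i) and (ii) imply
\begin{equation}
2d\delta+2\epsilon\geq1-\gamma .
\label{eq:vectorseps}
\end{equation}

\emph{Proof:} Fix $\lambda$, and write $X_\psi$ for the result along $\psi$ in
the random tuple $B$. Put
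\[
\nu(\psi)=\Pr(\psi\in B),\qquad m(\psi)=\Pr(X_\psi=1\mid\psi\in B),\qquad
\Delta=2\sum_\psi\nu\,m(1-m).
\]
Two tuples drawn independently, each conditioned to contain $\psi$, give
different results along $\psi$ with probability $2m(1-m)$. Since $\sum\nu=d$, the
bound (i) shows that the average of $\Delta$ over $\lambda$ is at most $d\delta$.

(a) Fix $\theta\in[\frac12,1]$ and put $y=2m-1$. Then
\begin{equation}
\frac\Delta2+\theta\,\Ex|S-1|
=\sum_\psi\nu m^2-\Ex\Big[\sum_{\psi\in B}y(\psi)X_\psi-\theta|S-1|\Big].
\label{eq:lagrange}
\end{equation}
Let $y^*$ be the largest value of $y$ in $B$, truncated to the interval
$[-\theta,\theta]$. We claim that the bracket is at most
$y^*+\sum_{\psi\in B}(y(\psi)-\theta)_+$. For $S=0$ the bracket is $-\theta$, and
the claim is clear. For $S\geq1$ the bracket is
$\theta+\sum_{X_\psi=1}(y(\psi)-\theta)$. Here we absorb the leading $\theta$
into one term, using $y=(y-\theta)_+ +\min(y,\theta)\leq(y-\theta)_+ +y^*$.

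Now introduce the level sets $A_x=\{\psi:m(\psi)>x\}$ and the non-increasing
function $t(x)=\Ex|A_x\cap B|$. With $x_1=(1-\theta)/2$ and $x_2=(1+\theta)/2$,
\begin{gather*}
\sum\nu m^2=2\int_0^1x\,t(x)\,dx,\qquad
\sum\nu\,(y-\theta)_+=2\int_{x_2}^1t(x)\,dx,\\
\Ex y^*=\theta-2\int_{x_1}^{x_2}\Pr(A_x\cap B=\emptyset)\,dx .
\end{gather*}
By Lemma~4, the expression (\ref{eq:lagrange}) is at least
\begin{equation}
2\int_0^1x\,t\,dx-2\int_{x_2}^1t\,dx+2\int_{x_1}^{x_2}e^{-t}\,dx-\theta-2\xi .
\label{eq:levels}
\end{equation}
Let $\bar x$ be $x$ truncated to $[1-\theta,\theta]$. Define $\phi(x)$ to be $x$
on $[0,x_1]$, $x-\bar x$ on $(x_1,x_2)$, and $x-1$ on $[x_2,1]$. This function
vanishes between $1-\theta$ and $\theta$. On each of the intervals $[0,1-\theta]$
and $[\theta,1]$ it is first non-negative and then non-positive, and its integral
is zero. Because $t$ is non-increasing, $\int_0^1\phi\,t\,dx\geq0$. The three
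integrals in (\ref{eq:levels}) therefore contribute at least
\[
2\int_{x_1}^{x_2}(\bar x\,t+e^{-t})\,dx
\geq2\int_{x_1}^{x_2}(\bar x-\bar x\ln\bar x)\,dx
=2\theta-\tfrac12-\theta\ln\theta ,
\]
where the integrand was minimized over $t$. Averaging over $\lambda$ gives
\[
d\delta+2\theta\zeta\geq2\theta-1-2\theta\ln\theta-4\xi .
\]
For $\zeta\leq\ln2$, choose $\theta=e^{-\zeta}$. For larger $\zeta$,
(\ref{eq:vectors}) is trivial.

(b) Here $W=\langle v\rangle$, and the two cells are the eigenspaces of
$\hat\sigma_v$. Let $A=\{\psi:m(\psi)>\frac12\}$. Let $p_\pm(v)$ be the
probability, given $v$, that $A\cap B$ has no vector in the cell $\pm1$. If
$A\cap B_L=\{\psi_1,\dots,\psi_K\}$ with $K\geq1$, the indicators of these two
events for the basis $B_L$ differ by
\[
\prod_i\frac{1+\psi_i(v)}2-\prod_i\frac{1-\psi_i(v)}2
=2^{1-K}\sum_{|I|\text{ odd}}\ \prod_{i\in I}\psi_i(v).
\]
The right side is a convex combination of strings $\psi(\cdot)$ with
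$\psi\in B_L$. For $K=0$ the difference is zero. Lemma~3 with
$g=\operatorname{sgn}(p_--p_+)$ thus gives $\Ex|p_+-p_-|\leq\gamma$.

If $|A\cap B|=1$, exactly one of the two cells contains no vector of $A\cap B$.
By independence,
\[
\Pr(|A\cap B|=1)\leq\Ex\big[p_+(1-p_-)+p_-(1-p_+)\big]
\leq\tfrac12+\tfrac12\Ex(p_+-p_-)^2\leq\tfrac12(1+\gamma).
\]
The mean number of results in $B$ that differ from the indicator of $A$ is
$\sum\nu\min(m,1-m)\leq\Delta$. Hence
$\Pr(S=1)\leq\frac12(1+\gamma)+\Delta$, and averaging over $\lambda$ gives
(\ref{eq:vectorseps}). \pfbox

Part (b) involves exactly the quantities of Theorem~1. In effect, $N$ has been
replaced by 2 and $M$ by $2d$, however many tuples the set contains. For
comparison, a set in which every vector is shared has $M\geq Nd/2$. Part (a) is
asymptotically the best possible, as the following model shows. Its priority rule
is borrowed from min-wise hashing \cite{Broder}.

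\emph{Theorem 6: (Optimality for vectors)} For any finite set of orthonormal
$d$-tuples, in any dimension $d\geq2$, and any $\theta\in[\frac12,1]$, there is a
model satisfying (i) and (iii) with
\begin{equation}
\delta=\frac{2\theta-1}{d-1},\qquad \zeta=\frac d{d-1}\ln\frac1\theta .
\end{equation}

\emph{Proof:} Define $\alpha\leq\beta$ by $(1-\alpha)^{d-1}=\theta$ and
$(1-\beta)^{d-1}=1-\theta$. Let $\lambda$ give each vector an independent uniform
label in $[0,1]$. A vector gets the result 1 if its label is below $\alpha$, or if
its label is below $\beta$ and is the smallest in the measured tuple. The mean of
$|S-1|$ is
\[
d\alpha-1+(1-\alpha)^d+(1-\beta)^d\leq d\alpha\leq\frac d{d-1}\ln\frac1\theta .
\]
A result can depend on the context only if the label $u$ lies between $\alpha$
and $\beta$. It is then 1 with probability $p=(1-u)^{d-1}$ in each of two tuples,
and in both with probability at least $p^2$. Since $|dp/du|\geq(d-1)p$, the
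probability of a change is at most
\[
\int_\alpha^\beta2p(1-p)\,du\leq\frac2{d-1}\int_{1-\theta}^{\theta}(1-p)\,dp
=\frac{2\theta-1}{d-1},
\]
as claimed. \pfbox

Thus, as $d=2^n$ grows, the pairs $(d\delta,\zeta)$ that KS sets can exclude are
precisely those below the curve $1+d\delta=2e^{-\zeta}$. The case $\theta=1$ has
$\epsilon=0$, so it also shows that the coefficient $2d$ in (\ref{eq:vectorseps})
is asymptotically within a factor of two of the best possible.

Independent errors at the rate $r$ have $\delta\leq2r$ and $\zeta\leq dr$. In the
limit, (\ref{eq:vectors}) then gives a contradiction when $dr<\rho$, where
$\rho\approx0.266$ solves $1+2\rho=2e^{-\rho}$. The largest value of $dr$ in the
table of \cite{Larsson} is $0.057$. However, Theorem~6 also shows that the
tolerated $r$ must fall as $1/d$ for tuples of vectors. To tolerate a large $r$,
let us turn to other contexts.

The \emph{Pauli test} has one context for each Lagrangian $L$, consisting of the
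$d-1$ observables $\hat\sigma_v$ with $v\in L\setminus\{0\}$. Its allowed strings
are the $\psi(\cdot)$. Missing results are now kept as such, and $s$ denotes the
probability of a missing result, averaged over contexts and observables.

\emph{Theorem 7: (Kochen-Specker inequality for general contexts)} In the Pauli
test, (i) and (iii) imply
\begin{equation}
\delta+\eta\geq\tfrac12(1+s-\gamma),
\label{eq:general}
\end{equation}
and (i) and (ii) imply
\begin{equation}
2\delta+\epsilon\geq1-\gamma .
\label{eq:generaleps}
\end{equation}

\emph{Proof:} Fix $\lambda$. In each context, let $Z$ be an allowed string that
disagrees with as few registered results as possible. For $v\neq0$ and a random
$L\ni v$, put
\[
p_\pm(v)=\Pr(X_v=\pm1),\qquad \mu(v)=\Ex Z_v,\qquad e(v)=\Pr(X_v=-Z_v).
\]
Lemma~3 with $g=\operatorname{sgn}\mu$ gives $\Ex|\mu|\leq\gamma$. Each of
$p_\pm$ is at most $\frac12(1+|\mu|)+e$, and at most one of them exceeds
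$\frac12$. Therefore
\begin{equation}
p_+^2+p_-^2-\tfrac12(p_++p_-)=\sum_\pm p_\pm\big(p_\pm-\tfrac12\big)
\leq\tfrac12|\mu|+e .
\label{eq:pointwise}
\end{equation}
The quantity $p_+^2+p_-^2$ is the probability that two independent contexts
through $v$ give present and equal results. By (i), its average over $\lambda$ is
at least $1-\delta$. This includes the case where the two contexts coincide,
because $v$ also lies in another context, so that (i) bounds the probability of a
missing result by $\delta$. Averaged over $v$ and $\lambda$, $p_++p_-$ equals
$1-s$ and $e$ is at most $\eta$. Hence (\ref{eq:pointwise}) gives
$1-\delta-\frac12(1-s)\leq\frac12\gamma+\eta$, which is (\ref{eq:general}).

Each observable is $+1$ in exactly half of the allowed strings. Some allowed
string therefore disagrees with at most half of the registered results. Thus (ii)
implies (iii) with $\eta=\epsilon/2$, and (\ref{eq:generaleps}) follows. \pfbox

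Apart from $\gamma$, no test can improve either inequality. Say that a device has
\emph{independent errors $(\kappa,r)$} if each result is independently registered
with probability $\kappa$ and, when registered, flipped with probability
$r\leq\frac12$.

\emph{Theorem 8: (Optimality for general contexts)} Take any test and any quantum
state.

(a) There is a model that reproduces, in every context, the exact quantum
statistics with independent errors $(\kappa,r)$, and that satisfies (i) with
$\delta=1-\kappa(\frac12+r)$. It satisfies (iii) with $\eta=\kappa r$ and has
$s=1-\kappa$, so that $\delta+\eta=\frac12(1+s)$.

(b) For each $\epsilon\in[0,1]$ there is a model satisfying (i) and (ii) with
$2\delta+\epsilon=1$.

\emph{Proof:} (a) Let $\lambda$ contain an independent sample of the ideal
quantum results for each context. Let it also contain an independent instruction
for each observable, shared by all contexts. The instruction is ``give no
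result'' with probability $1-\kappa$, ``give $+1$'' or ``give $-1$'' with
probability $\kappa r$ each, and ``give the sampled result'' with probability
$\kappa(1-2r)$. Within one context, this loses and flips the sampled results
independently at the required rates. Two independent samples of a two-valued
observable agree with probability at least $\frac12$. The results in two contexts
are therefore present and equal with probability at least
$2\kappa r+\frac12\kappa(1-2r)=\kappa(\frac12+r)$.

(b) With probability $\epsilon$, give the result $+1$ everywhere. Otherwise use
the model in (a) with $\kappa=1$ and $r=0$. \pfbox

We now return to the criterion of \cite{Larsson} for independent errors. If such
errors are the only reason for results to differ between contexts, then
\begin{equation}
1-\delta=\kappa^2(1-2r+2r^2).
\label{eq:natural}
\end{equation}
A contradiction occurs when no model of the observed statistics satisfies (i)
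with this $\delta$. As in \cite{Larsson}, independence between contexts is an
assumption that the data cannot confirm.

\emph{Corollary 9: (Sharp bound for independent errors)} For $\kappa>0$, there is
a test that gives a contradiction if and only if
\begin{equation}
\kappa(1-2r+2r^2)>\tfrac12+r .
\label{eq:threshold}
\end{equation}
Without losses the condition is $r<(3-\sqrt5)/4$, and without flips it is
$\kappa>\frac12$. For $\kappa=1$, the $n$-qubit Pauli test gives a contradiction,
in every state, whenever $r<(3-\sqrt{5+4\gamma})/4$.

\emph{Proof:} The observed statistics have $s=1-\kappa$ and satisfy (iii) with
$\eta=\kappa r$. With (\ref{eq:natural}), the inequality (\ref{eq:general})
becomes
\[
\kappa^2(1-2r+2r^2)\leq\kappa\big(\tfrac12+r\big)+\tfrac12\gamma .
\]
If (\ref{eq:threshold}) holds, this fails for large $n$. For $\kappa=1$ it fails
when $4r^2-6r+1>\gamma$, which gives the last statement. If (\ref{eq:threshold})
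does not hold, the model of Theorem~8(a) satisfies (i) with the $\delta$ of
(\ref{eq:natural}), for every test. \pfbox

Note that it is $\eta$, not $\epsilon$, that gives this bound. A long context
nearly always contains some error, but only a fraction of about $r$ of its
results are wrong.

For comparison, consider the result of \cite{Robert}, which is credited there to
Jonah. It states that every non-contextual assignment violates a fraction at least
$\frac12-\sqrt{d+1}/(d+2)$ of the commuting Pauli triples with product
$\pm\mathbb I$. Taking majority values, as in the proof of Theorem~5(b), turns
this into $3\delta+\epsilon\geq\frac12-o(1)$. Independent errors on triples have
$\epsilon=\frac12(1-(1-2r)^3)$, and the resulting bound on $r$ tends to about
6.0\%.

To conclude, the strongest KS inequalities are, in the limit of large dimension,
\begin{equation}
1+d\delta\geq2e^{-\zeta}\qquad\text{and}\qquad \delta+\eta\geq\tfrac12(1+s),
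\end{equation}
for orthonormal $d$-tuples and for general contexts of two-valued observables,
respectively. Each is approached by explicit finite tests, and each is matched by
a hidden-variable model that applies to every test. The table lists flip rates
below which a contradiction occurs when $\kappa=1$, and efficiencies above which
one occurs when $r=0$.

\begin{center}
\begin{tabular}{l r c c}
 & $d$ & $r$ & $\kappa$\\
\hline
18 vectors \cite{CEG,Larsson} & 4 & 0.0142 & \\
Pauli triples, from \cite{Robert} & $\to\infty$ & 0.060 & \\
Pauli test, $n=4$ & $2^4$ & 0.0226 & 0.954\\
Pauli test, $n=6$ & $2^6$ & 0.0676 & 0.858\\
Pauli test, $n=8$ & $2^8$ & 0.1013 & 0.779\\
Pauli test, $n=12$ & $2^{12}$ & 0.1445 & 0.664\\
Pauli test, $n=16$ & $2^{16}$ & 0.1672 & 0.592\\
Optimum over all tests & $\to\infty$ & $(3-\sqrt5)/4$ & $1/2$
\end{tabular}
\end{center}

The higher values of $r$ use general contexts. For tuples of vectors it is the
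inequality and the product $dr$ that are improved, not the figure 1.42\% itself.
The tests are very large, and the corrections $\gamma$ and $\xi$ are not claimed
to be optimal.

The closest earlier result is that of Bankston \cite{Bankston}, who studied the
contexts of the Pauli test. His inconsistency theorem is the limit $n\to\infty$
of (\ref{eq:general}) at $\eta=s=0$, proved by parallel repetition. It could
replace Lemma~3 in the proof of Theorem~7, at the cost of the explicit $\gamma$.
The cancellation of anticommuting pairs used in Lemma~3 also appears in the trace
identity of \cite{Robert}. To my knowledge, the inequalities for vectors, the
matching models and the threshold (\ref{eq:threshold}) have not been published
before.

\end{document}
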